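# Renormalizable Standard Model and Asymptotically Free SU(5) GUT with Local Scale Invariance and the Weylon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Weyl-invariant standard model and $SU(5)$ theory of Nishino and Rajpoot are not renormalizable. We complete them, with no additional fields, to theories that are renormalizable to all orders and keep local scale invariance exact. The key is an identity that turns the Weylon into the gauge boson of scalar electrodynamics with imaginary charge. The identity also shows that fermions of non-canonical Weyl weight remove the recently found Landau pole of Weyl gauged gravity. With these fermions and some vector-like matter, we construct an $SU(5)$ GUT in which every gravitational, gauge, Yukawa and scalar coupling is asymptotically free at one loop. It has a flat, tachyon-free vacuum with unbroken $SU(3)\times U(1)_{\rm em}$. As in all curvature-squared gravity, heavy states of negative norm are present.

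## Introduction

The standard model describes three of the four interactions, but it accounts neither for the fourth nor for the origin of its own mass scale. Weyl's local scale invariance [1] addresses both questions. Nishino and Rajpoot [2] added to the standard model Weyl's vector boson, the Weylon, and a singlet $\sigma$ whose value sets Newton's constant and all masses. They extended the construction to $SU(5)$. They noted that the model is not renormalizable, and left its gravitational corrections as unknown parameters.

Ghilencea [3] later embedded the standard model in the curvature-squared action of Weyl geometry and proposed a Weyl-invariant regularization for it. The closest work to ours is that of Buccio, Chicconi, Parente and Zanusso [4], who computed the one-loop running of that action. They found that the Weylon coupling is asymptotically free, that the coupling of the squared scalar curvature is not, and that ordinary matter cannot cure it. They also found that four-derivative scalars can produce a fixed point. The flow they follow is that of the gravitational couplings, with matter entering through its weights in the gravitational divergences.

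We go further in three respects.

1. We give a class of Weyl-invariant actions, for any anomaly-free gauge theory, that is closed under renormalization **to all orders**.
2. We give an $SU(5)$ member of the class whose **complete** one-loop flow is asymptotically free, with a nonzero Weylon coupling. The flow includes all Yukawa, quartic and non-minimal couplings.
3. We show that this theory has a flat vacuum with the required symmetry breaking and **no tachyon**.

Several ingredients are due to others. Salvio and Strumia [5] rewrote the conformal mode of Riemannian quadratic gravity as a scalar doublet with a global $SO(1,1)$ symmetry. Our starting observation is that the Weylon gauges such a symmetry. Preserving scale invariance by a field-dependent subtraction scale is an old device [6]. So is obtaining asymptotic freedom by fixing the ratios of Yukawa and quartic couplings to the gauge coupling, which has been applied to $SU(5)$ [7]. Asymptotically free GUTs coupled to quadratic gravity without a Weylon were studied in [8]. We use minimal subtraction throughout, not the alternative definition of running in [9].

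## Scale Invariance

We use the signature $(+,-,-,-)$ and the curvature conventions of [5]. A scale transformation acts as

$$
g_{\mu\nu}\to e^{2\Lambda}g_{\mu\nu},\qquad S_\mu\to S_\mu-\partial_\mu\Lambda ,
$$

and multiplies a field of weight $w$ by $e^{w\Lambda}$. The Weylon coupling $f$ will appear in the kinetic term of $U_{\mu\nu}=\partial_\mu S_\nu-\partial_\nu S_\mu$.

The singlet $\sigma$ has weight $-1$ and is taken to be nowhere zero. There are then two scalar curvatures of weight $-2$,

$$
\tilde R=R-6\nabla_\mu S^\mu-6S_\mu S^\mu,\qquad R_\sigma=R-6\,\frac{\Box\sigma}{\sigma}. \tag{1}
$$

For any scalar $\phi$ of weight $-1$, up to a total derivative,

$$
\tfrac12(\partial\phi-S\phi)^2+\tfrac1{12}\phi^2\tilde R=\tfrac12(\partial\phi)^2+\tfrac1{12}\phi^2R . \tag{2}
$$

The Weylon likewise drops out of the kinetic terms of gauge fields and of fermions of weight $-3/2$.

## Scale Invariant Action

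Let $G$ be a compact gauge group, with real scalars $\phi_a$ and an anomaly-free set of two-component fermions $\psi$. Let $\mathcal L_0$ contain their kinetic terms, the conformal coupling $\phi^2R/12$, and all Yukawa couplings to $\phi_a$ and $\sigma$. We introduce two auxiliary scalars $p,q$ of weight $-2$ and take

$$
\mathcal L=-\frac{C_{\mu\nu\rho\lambda}C^{\mu\nu\rho\lambda}}{2f_2^2}-\frac{U_{\mu\nu}U^{\mu\nu}}{4f^2}+\frac{p\tilde R+qR_\sigma}{12}-W+\mathcal L_0+\mathcal L_\xi . \tag{3}
$$

Topological terms are understood. The potential $W(p,q,\phi,\sigma)$ is the general $G$-invariant polynomial of weight $-4$,

$$
W=\tfrac14Ap^2+\tfrac12Cpq+\tfrac14Bq^2+\dots,\qquad B\neq0 .
$$

When $AB\ne C^2$, eliminating $p$ and $q$ gives a general quadratic form in $\tilde R$ and $R_\sigma$, together with non-minimal couplings.

The last term is optional. It contains $N\ge0$ pairs of $G$-singlet spinors $\xi_i$ and $\eta_i$, of weights $-1$ and $-2$, with an $O(N)$ flavour symmetry:

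$$
\mathcal L_\xi=i\eta^\dagger\bar\sigma^\mu(\nabla_\mu+\tfrac12S_\mu)\xi+i\xi^\dagger\bar\sigma^\mu(\nabla_\mu-\tfrac12S_\mu)\eta-\Big[\frac y2(\eta\eta-p\,\xi\xi)+m_\xi\,\xi\eta+{\rm h.c.}\Big]. \tag{4}
$$

Here $\bar\sigma^\mu$ are the curved-space Pauli matrices, and $m_\xi$ is a linear combination of $\sigma$ and any $G$-singlet scalars. A common phase rotation of $\xi$ and $\eta$ makes $y$ real.

The standard model of [2] is a limit of (3) with $N=0$. Take $W=\frac A4(p-p_0)^2+\frac B4(q-\sigma^2)^2+V$ with

$$
p_0=-(1+6\zeta)\sigma^2-(2+6\beta)H^\dagger H ,
$$

where $H$ is the Higgs field and $\beta,\zeta$ are the non-minimal couplings of [2]. By (2), the limit $A,B,f_2\to\infty$ gives their action.

## Renormalization

### A hidden gauge theory

We regularize dimensionally, with subtraction scale proportional to $\sigma$ [6]. We may then set $\sigma=\Delta$, a constant, so that $R_\sigma=R$. Manifest scale invariance is recovered at any stage by writing the action in terms of the invariants $\sigma^2g_{\mu\nu}$, $\phi/\sigma$, $S_\mu-\partial_\mu\ln\sigma$, and so on.

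In this gauge $S_\mu$ appears to be an arbitrary self-interacting vector field. It is not evident that counterterms will respect the special combinations in (1) and (4). To see that they do, introduce a redundant field $\chi>0$ by

$$
S_\mu=\mathcal A_\mu+\partial_\mu\ln\chi,\qquad p=2\bar\chi\chi,\qquad \xi=(\sqrt2\chi)^{-1/2}\xi_+,\qquad \eta=(\sqrt2\chi)^{1/2}\xi_- . \tag{5}
$$

The fields $\chi$ and $\bar\chi$ are real and independent. The Jacobian is ultralocal, and so equals one in dimensional regularization. Direct substitution gives

$$
(\partial+\mathcal A)\chi\cdot(\partial-\mathcal A)\bar\chi=\tfrac12S\cdot\partial p-\tfrac12pS^2 .
$$

Up to a total derivative we therefore have

$$
\tfrac1{12}p\tilde R=(\partial+\mathcal A)\chi\cdot(\partial-\mathcal A)\bar\chi+\tfrac16\bar\chi\chi R, \tag{6}
$$

$$
\begin{aligned}
\mathcal L_\xi={}&i\xi_-^\dagger\bar\sigma\cdot(\nabla+\tfrac12\mathcal A)\xi_++i\xi_+^\dagger\bar\sigma\cdot(\nabla-\tfrac12\mathcal A)\xi_-\\
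&-\Big[\frac y{\sqrt2}(\chi\,\xi_-\xi_--\bar\chi\,\xi_+\xi_+)+m_\xi\,\xi_+\xi_-+{\rm h.c.}\Big].
\end{aligned}\tag{7}
$$

Also, $U_{\mu\nu}$ is the field strength of $\mathcal A_\mu$.

This is a polynomial $SO(1,1)$ gauge theory. The fields $\chi,\bar\chi,\xi_\pm$ have the real charges $1,-1,\pm\frac12$, and the gauge $\chi={\rm const}$ returns (3). The theory has the further symmetry

$$
\mathcal P:\qquad \mathcal A\to-\mathcal A,\qquad \chi\leftrightarrow-\bar\chi,\qquad \xi_+\leftrightarrow\xi_- . \tag{8}
$$

### All orders

We use the following theorem [10], which extends Stelle's [11]. Consider a local, anomaly-free gauge theory whose overall divergences are local. Suppose that its gauge generators are irreducible, locally complete and at most linear in the fields, and that they close off shell with field-independent structure functions. Then at every loop order, after a local field redefinition, the renormalized action is a local gauge-invariant functional plus a BRST-exact term. Abelian factors are allowed.

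Eliminate $q$ from (3), using (6) and (7). This produces the term $R^2/144B$, so we have ordinary quadratic gravity coupled to a $G\times SO(1,1)$ gauge theory. Its gauge algebra is of the standard type covered by the theorem.

The $SO(1,1)$ factor has no anomaly, because the charged fermions come in pairs of opposite charge and are $G$-singlets.

In covariant gauges the propagators of the metric, the other bosons and the fermions fall as $k^{-4}$, $k^{-2}$ and $k^{-1}$. Assign dimensions $0$, $1$ and $3/2$ to these fields. Every vertex then has dimension at most four, and so does every counterterm. None of these statements depends on the signs of the kinetic terms.

It remains to list the invariants of dimension at most four, taking account of $\mathcal P$ and $O(N)$.

- The fields $\chi$ and $\bar\chi$ occur only in their kinetic term, in the Yukawa terms of (7), and through $p$.
- The fermions $\xi_\pm$ occur only in the terms of (7). The relative coefficient of the two Yukawa terms is fixed by $\mathcal P$.
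- The vector $\mathcal A$ occurs only in covariant derivatives and in $U^2$, up to a topological term. Kinetic mixing with a $U(1)$ factor of $G$ is odd under $\mathcal P$.
- What remains are the terms of $\mathcal L_0$, the square of the Weyl tensor, $R^2$, an arbitrary potential of dimension at most four, and $R$ times an arbitrary invariant $u(p,\phi)$ of dimension at most two.

The last three structures are exactly those obtained by eliminating $q$. Indeed, the terms $\frac14Bq^2+qu$ in $W$ yield $(R/12-u)^2/B$.

**The class (3) is therefore closed under renormalization to all orders, with finitely many couplings and exact local scale invariance.**

In particular, terms such as $R_{\mu\nu}S^\mu S^\nu$, an independent $(S^2)^2$, or $S_\mu\psi^\dagger\bar\sigma^\mu\psi$ are never needed, although power counting permits them. For $N=0$ the result applies to both models of [2] with no additional fields. It uses the term in $R_\sigma^2$, and we make no such claim for the minimal action of [3,4].

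### One loop

Put $t=\ln(\mu/\mu_0)/(4\pi)^2$. We need the one-loop equations of quadratic gravity with general matter, in the form given in [5]. There $q$ is treated as the square of a two-component scalar, so that $B$ and the non-minimal couplings become quartic couplings in $W$. Gauge couplings run as in flat space, and

$$
\frac{df_2^2}{dt}=-\Big(\frac{133}{10}+\frac{N_V}5+\frac{N_f}{20}+\frac{N_s}{60}\Big)f_2^4 , \tag{9}
$$

$$
\begin{aligned}
\frac{dY^a}{dt}={}&\tfrac12\big(Y^bY^{b\dagger}Y^a+Y^aY^{b\dagger}Y^b\big)+2Y^bY^{a\dagger}Y^b\\
&+Y^b\,{\rm Re\,tr}(Y^{b\dagger}Y^a)-3\{C_{2F},Y^a\}+\tfrac{15}8f_2^2Y^a ,
\end{aligned}\tag{10}
$$

$$
\begin{aligned}
\frac{dW}{dt}={}&\tfrac12{\rm tr}(W'')^2+\tfrac32{\rm tr}M_V^4-{\rm tr}(M_F^\dagger M_F)^2+\sum_a\gamma_a\varphi_a\partial_aW\\
&+5f_2^2W+\tfrac5{288}f_2^4\Big(\sum_a\varphi_a^2\Big)^2 .
\end{aligned}\tag{11}
$$

The notation is as follows.

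- $N_V,N_f,N_s$ count vectors, two-component fermions and real scalars. The two scalars in $q$ are already included in $133/10$.
- In (11), $W$ is the quartic part of the potential and $\varphi_a$ runs over all scalars, so that $\sum\varphi_a^2=p+q+\phi^2$.
- $M_V$ and $M_F=Y^a\varphi_a$ are the field-dependent mass matrices.
- $\gamma_a={\rm tr}(Y^{a\dagger}Y^a)-3C_{2S}^a$, with no sum on $a$. The Casimirs include the squared gauge couplings.

Now compare (6) and (7) with an ordinary $U(1)$ theory of charge $e$. Identify $\bar\chi$ with the complex conjugate of $\chi$, and $\xi_\mp^\dagger$ with the conjugate of $\xi_\pm$. The Feynman rules then coincide, provided that $e=\pm if$ and that each Yukawa coupling $y_c$ and its conjugate are given opposite values $\pm y$.

The pole parts of diagrams are polynomial in these couplings. Hence (9)–(11) apply with

$$
e^2=-f^2,\qquad y_c\bar y_c=-y^2 .
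$$

In the $U(1)$ theory, $de^2/dt=\frac23(N+1)e^4$. In (10) the first and third terms give $2|y_c|^2$ and $2N|y_c|^2$, the second vanishes, and the gauge term is $-\frac32e^2$. The masses are $M_V^2=e^2p$, and $|M_F|^2=|y_c|^2p$ for each of $2N$ fermions. We obtain

$$
\frac{df^2}{dt}=-\frac23(N+1)f^4,\qquad \frac{dy^2}{dt}=y^2\Big[-4(N+1)y^2+3f^2+\frac{15}4f_2^2\Big], \tag{12}
$$

$$
\frac{dA}{dt}=20A^2+(5f_2^2+4\gamma_\chi)A+6f^4-8Ny^4+\frac5{72}f_2^4+\dots,\qquad \gamma_\chi=3f^2-2Ny^2 . \tag{13}
$$

The dots are squares of the couplings of $p$ to other scalars.

For $N=0$ these equations explain the findings of [4]. The Weylon coupling is asymptotically free, independently of ordinary matter, because it is an imaginary electric charge. Setting $f^2=3/2t$ and $f_2^2=a/t$, with $a<1/13$, the quadratic equation for a solution $A\propto1/t$ has discriminant at most $(19+5a)^2-1080<0$.

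For $N>0$ the Yukawa coupling $y$ is asymptotically free as well, and it contributes the negative term $-8Ny^4$. This term will remove the obstruction.

## Breaking of Scale Invariance and Implications

A flat configuration with constant scalars solves the field equations if $W=0$ and $\partial W=0$. First take $\phi=0$. The coefficients of $\sigma^4$, $\sigma^2p$ and $\sigma^2q$ can be chosen so that any prescribed values $p=-K<0$ and $q=q_0$ solve these conditions. The reduced Planck mass $M$ is then given by

$$
\frac1{8\pi G_{\rm N}}=M^2=\frac{K-q_0}6 .
$$

Write $p=-\rho^2$ and $\hat S_\mu=S_\mu-\partial_\mu\ln\rho$. Up to a total derivative,

$$
\tfrac1{12}p\tilde R=\tfrac12\rho^2\hat S^2-\tfrac12(\partial\rho)^2-\tfrac1{12}\rho^2R .
$$

Thus $\hat S_\mu$ is a massive vector of positive norm. The Weylon, the spin-two ghost [11] and, for $m_\xi=0$, the fermions $\xi_+\pm\xi_-$ have

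$$
M_S^2=f^2K,\qquad M_2^2=\tfrac12f_2^2M^2,\qquad M_\xi^2=y^2K . \tag{14}
$$

The vacuum $\chi=-\bar\chi$ preserves $\mathcal P$. So the Weylon cannot decay into ordinary matter and gravitons at any order. At the classical level this parity was known [12].

For the scalar modes, let the metric be $e^{2\omega}$ times the flat metric, put $\rho=\sqrt K+r$, and eliminate $q$. Define

$$
c=1-C/B,\qquad \hat A=A-C^2/B .
$$

The quadratic Lagrangian is

$$
\frac{(\Box\omega)^2}{4B}+3M^2\omega\Box\omega+c\sqrt K\,r\Box\omega+\tfrac12r\Box r-\hat AKr^2 .
$$

Setting $\Box=-s$, we find that the two squared masses obey

$$
(s-12BM^2)(s+2\hat AK)+2Bc^2Ks=0 . \tag{15}
$$

Asymptotic freedom will require $B<0$, which in ordinary quadratic gravity implies a tachyon. Here the mixing with $r$ changes that conclusion. For $B<0<\hat A$ and $c>0$, equation (15) has two distinct positive roots precisely when

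$$
\sqrt{\frac{6M^2}K}+\sqrt{\frac{\hat A}{|B|}}<c . \tag{16}
$$

One of the two scalars has negative norm, but neither is a tachyon.

Now let the fields $\phi_a$ have expectation values and masses of order $\delta\sqrt K$, with $\delta\ll1$. The roots of (15) are simple, so they remain positive.

In the scalar quadratic form, the entries linking $\phi$ to $r$ are $O(\delta)$, and those linking $\phi$ to $\omega$ are $O(\delta)s$. For a light root, $s=O(\delta^2)$. Eliminating $r$ and $\omega$ then leaves, up to $O(\delta^4)$, the Hessian of

$$
V_{\rm eff}(\phi)=\mathop{\rm ext}_{p,q}W . \tag{17}
$$

A minimum of $V_{\rm eff}$ that is nondegenerate apart from gauge directions therefore gives positive squared masses for small $\delta$.

## Scale Invariant SU(5) GUT

### Fields

The scalars are those of [2], an adjoint $\Phi$ and a fundamental $H$. The fermions are

$$
3(\bar{\mathbf5}+\mathbf{10}),\qquad (\bar{\mathbf5}+\mathbf{10})+(\mathbf5+\overline{\mathbf{10}}),\qquad \text{a Dirac adjoint }\Psi,
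$$

together with $N=17$ pairs $(\xi,\eta)$.

We normalize the generators by ${\rm Tr}\,T^aT^b=\frac12\delta^{ab}$, and abbreviate

$$
X={\rm Tr}\,\Phi^2,\qquad T={\rm Tr}\,\Phi^4,\qquad h=H^\dagger H,\qquad m=H^\dagger\Phi^2H .
$$

The most general quartic potential has twelve couplings:

$$
W=\tfrac14Ap^2+\tfrac12Cpq+\tfrac14Bq^2+p(P_1X+P_2h)+q(Q_1X+Q_2h)+V,
$$

$$
V=\lambda_1X^2+\lambda_2T+\lambda_3h^2+\lambda_4Xh+\lambda_5m .
$$

Terms containing $\sigma$ are mass parameters in the gauge $\sigma=\Delta$. They do not affect the running of the couplings considered here.

### Gauge and Yukawa couplings

The $SU(5)$ coupling obeys $dg^2/dt=-2bg^4$, with

$$
b=\frac{55}3-\frac23(10+10)-\frac56-\frac16=4 .
$$

With $N_V=25$, $N_f=157$ and $N_s=36$, the bracket in (9) equals $107/4$. Equations (9) and (12) then have the solution

$$
g^2=\frac1{8t},\qquad f^2=\frac1{12t},\qquad f_2^2=\frac at,\qquad y^2=\frac{5/4+15a/4}{72\,t}=\frac{0.019308}t,\qquad a=\frac4{107}. \tag{18}
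$$

Two Yukawa couplings of $SU(5)$ will be of the order of $g$. The first is $y_1\bar\Psi\Phi^aT^a_{\rm adj}\Psi$. The second is $y_2\,\overline{\mathbf{10}}\;\overline{\mathbf{10}}\,H^\dagger$, normalized so that it gives three Dirac fermions the mass $y_2\sqrt h$.

The first three terms of (10) contribute $(5+5+10)y_1^2$ and $(3+0+3)y_2^2$, respectively. Hence

$$
\frac{dy_1}{dt}=y_1\Big(20y_1^2-30g^2+\frac{15}8f_2^2\Big),\qquad \frac{dy_2}{dt}=y_2\Big(6y_2^2-\frac{108}5g^2+\frac{15}8f_2^2\Big).
$$

With $b'=4(1+15a/4)=488/107$, these have the fixed ratios

$$
\frac{y_1^2}{g^2}=\frac{30-b'}{20}=1.27196,\qquad \frac{y_2^2}{g^2}=\frac{21.6-b'}6=2.83988 . \tag{19}
$$

The couplings that give mass to quarks and leptons can be added. Linearize (10) about (19) in a further coupling $z$. For the four types below, $z$ does not mix with other couplings, and the vertex term does not contribute at linear order. One finds $z/g\propto t^{\nu/8}$, with the following exponents.

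| Coupling | $\nu$ (with $y_1^2,y_2^2$ in units of $g^2$) | Value |
|---|---|---|
| $\mathbf{10}\;\mathbf{10}\,H$ | $b'-21.6+3y_2^2$ | $-8.52$ |
| $\mathbf{10}\;\bar{\mathbf5}\,H^\dagger$ | $b'-18+3y_2^2$ | $-4.92$ |
| $\bar{\mathbf5}\,\Psi H$ | $b'-22.2+3y_2^2+\frac52y_1^2$ | $-5.94$ |
| $\overline{\mathbf{10}}\,\Phi\,\mathbf{10}$ | $b'-21.6+10y_1^2+\frac32y_2^2$ | $-32/535$ |

All four exponents are negative, and (10) does not involve the quartic couplings. By the stable manifold theorem, there are solutions tending to (19) in which these four sets of couplings have arbitrary, sufficiently small, initial values.

### Scalar couplings

We now evaluate (11). Let $\mathsf L,\mathsf R$ denote left and right multiplication by $\Phi$, and $\mathsf L',\mathsf R'$ the same for $HH^\dagger$. Let $\Pi_\Phi$ and $\Pi_H$ project on the directions of the two fields. The diagonal blocks of $V''$, of real dimensions 24 and 10, are

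$$
V''_{\Phi\Phi}=2\lambda_1X+\lambda_4h+4\lambda_1X\,\Pi_\Phi+\mathsf O,\qquad V''_{HH}=2\lambda_3h+\lambda_4X+4\lambda_3h\,\Pi_H+\lambda_5\Phi^2 ,
$$

where

$$
\mathsf O=2\lambda_2(\mathsf L^2+\mathsf{LR}+\mathsf R^2)+\tfrac12\lambda_5(\mathsf L'+\mathsf R')
$$

is restricted to traceless matrices.

On all $5\times5$ matrices, the map $Z\mapsto Z_1ZZ_2$ has trace ${\rm Tr}Z_1\,{\rm Tr}Z_2$. Restricting to traceless matrices adds $-\frac25{\rm Tr}[(\mathsf O1)^2]+\frac1{25}[{\rm Tr}(\mathsf O1)]^2$ to ${\rm tr}\,\mathsf O^2$. Here $\mathsf O1=6\lambda_2\Phi^2+\lambda_5HH^\dagger$ is the image of the unit matrix. This gives

$$
{\rm tr}\,\mathsf O=18.8\lambda_2X+4.8\lambda_5h,\qquad X\,{\rm tr}(\Pi_\Phi\mathsf O)=6\lambda_2T+\lambda_5m,
$$

$$
\tfrac12{\rm tr}\,\mathsf O^2=\lambda_2^2(12.8T+6.72X^2)+\lambda_2\lambda_5(7.6m+2.24Xh)+1.32\lambda_5^2h^2 .
$$

The off-diagonal blocks contribute

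$$
2\sum_aH^\dagger\big(\lambda_4\Phi^a+\lambda_5\{\Phi,T^a\}\big)^2H=4\lambda_4^2Xh+8\lambda_4\lambda_5m+\lambda_5^2(Xh+4.2m).
$$

The vector mass matrix is $g^2[(\mathsf L-\mathsf R)^2+\frac12(\mathsf L'+\mathsf R')]$. The same rules give

$$
\tfrac32{\rm tr}M_V^4=g^4(9X^2+15T+3.96h^2+3Xh+15m),
$$

$$
{\rm tr}(M_F^\dagger M_F)^2=2y_1^4(6X^2+10T)+6y_2^4h^2 .
$$

Finally, $\gamma_\Phi=10y_1^2-15g^2$ and $\gamma_H=3y_2^2-7.2g^2$.

From here on, $\lambda_i,\gamma_\Phi,\gamma_H$ are measured in units of $g^2$, and $A,B,C,P_i,Q_i,\gamma_\chi$ in units of $1/t$. On the solution (18), (19) we have

$$
\gamma_\Phi=-2.2804,\qquad \gamma_H=1.3196,\qquad \gamma_\chi=-0.40648,
$$

$$
\kappa\equiv1+5a=1.18692,\qquad \epsilon\equiv\tfrac5{72}a^2=9.705\times10^{-5}.
$$

With $\tau=\ln t$, equation (11) becomes $8\,d\lambda_i/d\tau=E_i$, where

$$
\begin{aligned}
E_1&=64\lambda_1^2+37.6\lambda_1\lambda_2+6.72\lambda_2^2+5\lambda_4^2+2\lambda_4\lambda_5+0.374\lambda_1-10.408,\\
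E_2&=24\lambda_1\lambda_2+12.8\lambda_2^2+\lambda_5^2+0.374\lambda_2-17.358,\\
E_3&=36\lambda_3^2+12\lambda_4^2+4.8\lambda_4\lambda_5+1.32\lambda_5^2+14.774\lambda_3-44.423,\\
E_4&=4\lambda_4^2+\lambda_5^2+\lambda_4(52\lambda_1+18.8\lambda_2+24\lambda_3+7.574)\\
&\quad+\lambda_5(9.6\lambda_1+2.24\lambda_2+4\lambda_3)+3.012,\\
E_5&=\lambda_5(4\lambda_1+7.6\lambda_2+4\lambda_3+8\lambda_4+4.2\lambda_5+7.574)+15 .
\end{aligned}\tag{20}
$$

Each linear coefficient is $8\kappa$ plus the sum of $\gamma$ over the four legs. The constants include the gravitational term $64\epsilon(X+h)^2$. We have not displayed the contribution $256[(P_1X+P_2h)^2+(Q_1X+Q_2h)^2]$, whose coefficients are below $10^{-4}$ in the region used below.

Each remaining coupling $x$ obeys $dx/d\tau=E_x$, with

$$
\begin{aligned}
E_A&=20A^2+4C^2-0.43899A-0.008938+48P_1^2+20P_2^2,\\
E_B&=20B^2+4C^2+\kappa B+\epsilon+48Q_1^2+20Q_2^2,\\
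E_C&=8C^2+(\kappa+2\gamma_\chi+8A+8B)C+\epsilon+48P_1Q_1+20P_2Q_2,\\
E_{P_1}&=8P_1^2+\big[\kappa+2\gamma_\chi+8A+\tfrac18(2\gamma_\Phi+52\lambda_1+18.8\lambda_2)\big]P_1\\
&\quad+\tfrac18(10\lambda_4+2\lambda_5)P_2+4CQ_1+\epsilon,\\
E_{P_2}&=8P_2^2+\big[\kappa+2\gamma_\chi+8A+\tfrac18(2\gamma_H+24\lambda_3)\big]P_2\\
&\quad+\tfrac18(24\lambda_4+4.8\lambda_5)P_1+4CQ_2+\epsilon .
\end{aligned}\tag{21}
$$

The first line is (13). The equations for $Q_i$ follow from those for $P_i$ by $P\leftrightarrow Q$, $A\to B$ and $\gamma_\chi\to0$.

### Existence of asymptotically free solutions

Consider the twelve-dimensional box defined by $|P_i|,|Q_i|\le10^{-4}$ and by the intervals in the table. The last two columns bound each $E$ on the two faces where its own variable is extremal.

| Variable | Interval | $E$ increases with | $E$ decreases with | Lower face | Upper face |
|---|---|---|---|---|---|
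| $\lambda_1$ | $[0.05,\,0.08]$ | $\lambda_2,\lambda_5$ | $\lambda_4$ | $<-0.2$ | $>0.1$ |
| $\lambda_2$ | $[1.03,\,1.09]$ | $\lambda_1$ | $\lambda_5$ | $<-0.4$ | $>0.3$ |
| $\lambda_3$ | $[0.90,\,0.93]$ | | $\lambda_4,\lambda_5$ | $<-0.7$ | $>1.2$ |
| $\lambda_4$ | $[0.03,\,0.06]$ | $\lambda_5$ | $\lambda_1,\lambda_2,\lambda_3$ | $<-0.2$ | $>0.3$ |
| $\lambda_5$ | $[-1.00,\,-0.88]$ | | $\lambda_1,\dots,\lambda_4$ | $<-0.2$ | $>0.3$ |
| $A$ | $[0.034,\,0.036]$ | | | $<-7\times10^{-4}$ | $>10^{-3}$ |
| $B$ | $[-0.060,\,-0.058]$ | | | $>8\times10^{-4}$ | $<-10^{-3}$ |
| $C$ | $[-0.001,\,0]$ | | | $<-5\times10^{-5}$ | $>9\times10^{-5}$ |

By the stated monotonicity, each bound in the first five rows requires evaluating (20) at a single corner. For example, the maximum of $E_1$ on its lower face is at $(\lambda_1,\lambda_2,\lambda_4,\lambda_5)=(0.05,\,1.09,\,0.03,\,-0.88)$ and equals $-0.24$.

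The last three rows follow from (21). In the box, $4C^2\le4\times10^{-6}$, the terms quadratic in $P,Q$ are below $7\times10^{-7}$ in magnitude, and $\kappa+2\gamma_\chi+8A+8B>0.165$.

In the four equations for $P_i$ and $Q_i$, the diagonal coefficient exceeds $2.8$. The off-diagonal coefficients sum to less than $0.52$ in magnitude, and $\epsilon<10^{-4}$. Each of these $E$'s is therefore negative on its lower face and positive on its upper face.

Every component of the flow thus changes sign across its own pair of faces. By the Poincaré–Miranda theorem, the box contains a fixed point.

The inequalities are strict. They therefore survive the addition of the small Yukawa couplings found above, although the flow then depends on $\tau$. It still points inward on the two $B$ faces and strictly outward on all the others.

Fix an initial value of $B$, and suppose that every trajectory starting in the remaining eleven-dimensional cube left the box. The exit point would depend continuously on the initial point, because exits are transversal. Dropping its $B$ coordinate would give a retraction of the cube onto its boundary, which is impossible. Some trajectory therefore stays in the box for all later $\tau$. (This is Ważewski's argument.)

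**The complete one-loop equations thus have solutions on which all squared gauge, gravitational and Yukawa couplings, and all twelve couplings of $W$, vanish at least as fast as $1/t$. On these solutions $f^2=\frac23g^2$, and the quark and lepton Yukawa matrices are arbitrary within a neighbourhood of zero.**

### The vacuum

Throughout the box, $c>0.9827$ and $0.566<\hat A/|B|<0.6211$. Condition (16) therefore holds whenever $K\ge160M^2$. It also requires $K>98M^2$. In this regime the Weylon mass is bounded below,

$$
M_S>9.8\,fM .
$$

The quartic potential $V$ is positive. This follows from $m\le h\sqrt T$, together with $\lambda_1,\dots,\lambda_4>0$ and $\lambda_5^2<4\lambda_2\lambda_3$. Passing to $V_{\rm eff}$ in (17) changes each $\lambda_i$ by less than $10^{-4}$.

Set the cubic terms to zero at the symmetry-breaking scale. Choose the coefficient of $\sigma^2X$ so that

$$
\langle\Phi\rangle=v_G\,{\rm diag}(2,2,2,-3,-3)
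$$

is stationary, and that of $\sigma^2h$ so that the Higgs doublet is light. In units of $g^2v_G^2$, the octet, weak triplet, singlet and colour triplet have the familiar squared masses [13]

$$
m_8^2=10\lambda_2,\qquad m_3^2=40\lambda_2,\qquad m_1^2=120\lambda_1+28\lambda_2,\qquad m_T^2=-5\lambda_5 .
$$

All four are positive in the box. The signs $\lambda_2>0$ and $\lambda_5<0$, which are normally imposed by hand, are here fixed by the asymptotically free solution.

Eliminating the singlet and the weak triplet leaves the doublet with the quartic coupling

$$
\lambda_{\rm eff}=\lambda_3-\frac{(\lambda_4+\frac3{10}\lambda_5)^2}{4(\lambda_1+\frac7{30}\lambda_2)}-\frac{9\lambda_5^2}{80\lambda_2}>0.90-0.07-0.11>0 .
$$

A small negative squared mass for the doublet then produces a local minimum with the breaking

$$
SU(5)\to SU(3)\times SU(2)\times U(1)\to SU(3)\times U(1)_{\rm em}.
$$

Combining this with (14)–(17), we conclude that **for $K\ge160M^2$ and sufficiently small $v_G/M$, the asymptotically free theory has a flat vacuum with this symmetry breaking and no tachyon in its tree-level spectrum.**

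## Neutrino Masses and Unification

The singlet neutrinos of [2] can be included in the renormalizable class (3). On the solution (19), however, their Yukawa couplings would have $\nu=b'-7.2+3y_2^2/g^2>0$, so they are not free parameters. The adjoint $\Psi$ takes their place. The coupling $\bar{\mathbf5}\Psi H$ is allowed, as are Majorana masses proportional to $\sigma$. The singlet and weak triplet components of $\Psi$ then generate seesaw masses, as in [14].

In [2] it was hoped that gravitational corrections would restore gauge coupling unification. In the present completion, neither the graviton nor the Weylon enters the one-loop running of $g$. There is also only one $SU(5)$ kinetic counterterm at any order. We must look instead to particle thresholds, and the added matter supplies suitable ones [15].

The coupling $\overline{\mathbf{10}}\Phi\mathbf{10}$ allows a light vector-like quark doublet, and $\sigma{\rm Tr}\Phi^3$ allows a light scalar octet. Let their masses be $M_Q$ and $M_8$, and put all other heavy states at $M_X$. Define

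$$
L=\ln\frac{M_X}{M_Z},\qquad \ell_Q=\ln\frac{M_X}{M_Q},\qquad \ell_8=\ln\frac{M_X}{M_8}.
$$

One-loop unification requires

$$
2\pi(\alpha_1^{-1}-\alpha_2^{-1})=\tfrac{109}{15}L-\tfrac{28}{15}\ell_Q,\qquad 2\pi(\alpha_2^{-1}-\alpha_3^{-1})=\tfrac{23}6L+\tfrac23\ell_Q-\tfrac12\ell_8 .
$$

For $\alpha_i^{-1}(M_Z)=(59.0,\,29.6,\,8.5)$ and $M_X=10^{16}$ GeV, these give $M_Q\approx2\times10^4$ GeV and $M_8\approx10^8$ GeV. This estimate shows only that the field content permits unification. We have not shown that the measured masses and couplings lie on one of the trajectories constructed above.

In summary, the Weyl-invariant standard model and $SU(5)$ theory have a completion that is renormalizable to all orders, and an $SU(5)$ version of it is asymptotically free in every coupling without a tachyon. Three limitations remain.

- The massive spin-two state, one heavy scalar and half of the fermions $\xi_\pm$ have negative norm. We do not address unitarity.
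- Asymptotic freedom is established for the one-loop equations. It fixes $y_1$, $y_2$ and eleven scalar couplings, whereas the gravitational fixed point of [4] is attractive in all directions.
- The cosmological constant and the electroweak scale are tuned, and the vacuum is shown only to be free of tachyons at tree level.
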